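\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand\dd{\mathrm{d}}
\newcommand\E{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\Ec{\mathsf{E}}
\newcommand\I{\mathcal{I}}
\newcommand\one{\mathbf{1}}
\newcommand\dtv{d_{\mathrm{TV}}}
\newcommand\Var{\mathrm{Var}}
\newcommand\Cov{\mathrm{Cov}}
\newcommand\He{\mathrm{He}}

\begin{document}

\begin{center}
{\Large\sc Efficient estimation of Hawkes processes from count data}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

{\bf Abstract.}
We study the exact likelihood of a stationary linear Hawkes process of which only the numbers of events in consecutive bins of size $\Delta$ are recorded.
For every $\Delta$, we prove that the model is locally asymptotically normal with nonsingular Fisher information, that the maximum likelihood estimator is efficient, and that the Bernstein--von Mises theorem holds.
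The reproduction function may be unbounded and may have an infinite first moment.
For reproduction functions with exponential tails, we also find an explicit equivalent of the Fisher information as $\Delta\to\infty$.
The efficient variance grows like an integer power of $\Delta$, whereas the variance of Whittle's estimator grows exponentially.

\section{Introduction}
In a Hawkes process \citep{Hawkes1971}, every event raises the rate of later events by an amount given by a reproduction function.
When the event times are known, inference is based on the likelihood.
Its asymptotic theory goes back to \citet{Ogata1978} and now includes semiparametric efficiency \citep{Duverger2026}.
In epidemiology and many other fields, however, one only knows how many events occurred in each day or week.
The likelihood of these counts is an integral over all the hidden times, and the literature has dealt with it in two ways.

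The first is to use a simpler criterion.
Autoregressive and coarse-grained approximations \citep{Kirchner2017,Uda2026} are justified as the bin size tends to zero.
For a fixed bin size, \citet{Cheysson2022} proved that Whittle's spectral estimator is consistent and asymptotically normal.
They assume that the reproduction function has a moment of order larger than two, and that the aliased spectrum identifies the parameter.
For continuously observed processes, \citet{Tang2026} obtained asymptotic normality of Whittle's estimator under a moment of order larger than $1/2$.

The second is to keep the likelihood and simulate the hidden times.
This has been done by Monte Carlo EM \citep{Shlomovich2022}, by Bayesian data augmentation \citep{Zhou2022} and by particle Markov chain Monte Carlo \citep{Chen2024}.
The last authors find that the likelihood is much more precise than Whittle's method when the bins are coarse.
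Their confidence intervals rest on the assumption that the log-likelihood is asymptotically quadratic.
To our knowledge this has not been proved, and neither the best precision attainable from counts nor its dependence on the bin size is known.

This article answers these questions for the stationary process.
At every bin size, we prove that the count likelihood has the same asymptotic properties as that of a regular independent sample.
We ask for no more identifiability than is needed when the event times are observed.
We then determine how the information decays as the bins widen, including the constants.
The decay is polynomial, and the information is carried by finitely many cumulants of two adjacent counts.
Methods that use only first and second moments can lose an exponentially large factor.

Mixing of the counts does not suffice for a likelihood theory, since one has to control the hidden times \emph{conditionally} on the counts.
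Local asymptotic normality is preserved under a loss of information only under additional conditions \citep{LeCam1988}.
The classical theory of hidden Markov models \citep{Bickel1998} does not apply either: the hidden state is in general the whole past, and the counts are a deterministic function of the path.
We use instead the fact that, given the counts, the event times interact only through the oscillation of the reproduction function across a bin.
Their total interaction across a point of the time axis is then finite, even for very heavy tails.
This is the mechanism behind the absence of phase transitions in one-dimensional statistical mechanics \citep{Ruelle1968}.
Our passage from local to global properties of the likelihood follows \citet{Ibragimov1981}.
For wide bins we use Poisson--Charlier expansions, as in \citet{Barbour1987}.
The resulting formula is analogous to the Edgeworth expansion of the Fisher information in the central limit theorem \citep{Bobkov2014}.

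Section \ref{sec:model} sets up the model.
Section \ref{sec:mixing} states the conditional mixing property on which the likelihood theory rests, and Section \ref{sec:lik} states that theory.
Section \ref{sec:wide} deals with wide bins and compares the likelihood with spectral estimation.
Section \ref{sec:conclusion} concludes, and the proofs are in the appendices.

\section{The Hawkes process and its counts}
\label{sec:model}
\subsection{Notation}
We write $\dtv$ for the total variation distance, $\|\cdot\|_q$ for the $L^q$ norm of a random variable, and $(x)_r=x(x-1)\cdots(x-r+1)$.
Inequalities between symmetric matrices are in the sense of quadratic forms.
The letters $C$ and $a$ denote positive constants that may change from line to line.
For a stationary point process $N$, let $\alpha_N(g)$ be the strong mixing coefficient between its restrictions to $(-\infty,0]$ and $(g,\infty)$.
If $Y$ and $Y'$ are functions of these two restrictions, Davydov's inequality gives
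\begin{equation}
\label{eq:davydov}
|\Cov(Y,Y')|\le C\alpha_N(g)^{1/2}\|Y\|_4\|Y'\|_4 .
\end{equation}

\subsection{The stationary linear Hawkes process}
Let $\eta>0$, and let $h\ge0$ be a function on $(0,\infty)$ with $\mu=\int h\in(0,1)$.
We consider the stationary point process $N$ with points $T_i$ and conditional intensity
\[
\lambda(t)=\eta+\sum_{T_i<t}h(t-T_i).
\]
It is a superposition of independent clusters \citep{Hawkes1974}.
The roots of the clusters form a Poisson process of rate $\eta$.
Each point has a Poisson number of children with mean $\mu$, born after independent delays with density $h/\mu$.
The clusters thus form a Poisson process on a space of trees, whose intensity measure we call $Q$.

For a cluster $c$, let $|c|$ be its number of points and $\tau(c)$ the time between its root and its last point.
Let $c(B)$ be its number of points in a set $B$, and $c(\phi)$ the sum of a function $\phi$ over its points.
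We write $\Ec$ for the expectation over a cluster rooted at $0$.
The size $|c|$ has an exponential moment, with $\Ec|c|=(1-\mu)^{-1}$ and $\Ec|c|^2=(1-\mu)^{-3}$.
If $F\ge0$ is invariant under translations and $\phi\ge0$, Fubini's theorem gives
\begin{equation}
\label{eq:campbell}
\int F(c)\,c(\phi)\,Q(\dd c)=\eta\,\Ec\big[|c|F(c)\big]\int\phi(t)\,\dd t .
\end{equation}
In particular, the integral of $F$ over the clusters that meet an interval of length $T$ is at most $\eta T\,\Ec[|c|F]$.

\subsection{The count sequence and the parametric model}
The $k$-th bin is $((k-1)\Delta,k\Delta]$, and $X_k$ is the number of points of $N$ in it.
We observe $X_1,\dots,X_n$.
The pair $(\eta_\theta,h_\theta)$ is indexed by $\theta$ in an open set $O\subset\mathbb R^d$.
The parameter space $\Theta$ is a compact subset of $O$, and the true value $\theta_0$ is interior to $\Theta$.
In the following conditions, all bounds and suprema are over $O$.
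\begin{itemize}
\item[(A1)] $\eta_\theta$ is bounded away from $0$ and $\infty$, and $\mu_\theta$ is bounded away from $0$ and $1$.
\item[(A2)] The set $\{h_\theta>0\}$ does not depend on $\theta$. The function $\log\eta_\theta$ is $C^3$ with bounded derivatives, and $\log h_\theta(t)$ is $C^3$ in $\theta$ for $t$ in this set. With $L(t)=1+\sup_\theta\max_{1\le|\alpha|\le3}|\partial_\theta^\alpha\log h_\theta(t)|$,
\[
\int L(t)^q\,\sup_\theta h_\theta(t)\,\dd t<\infty\qquad\text{for all }q\ge1 .
\]
\item[(A3)] There are $t_0,\gamma>0$ such that $h_\theta$ is differentiable on $[t_0,\infty)$, with $|h_\theta'(t)|\le Ct^{-2-\gamma}$.
\item[(A4)] If $\theta\in\Theta$, $\eta_\theta=\eta_{\theta_0}$ and $h_\theta=h_{\theta_0}$ a.e., then $\theta=\theta_0$. If the derivatives of $\eta_\theta$ and $h_\theta$ at $\theta_0$ in a direction $v$ vanish (a.e.\ for $h_\theta$), then $v=0$.
\end{itemize}
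Condition (A4) is needed even when the event times are observed.
All four conditions hold for the exponential, gamma, Weibull, lognormal and power law kernels, when $O$ is relatively compact in the natural parameter range.
They allow $h$ to be unbounded at the origin and $\gamma$ to be arbitrarily small.

For a finite interval $A\subset\mathbb Z$, put $X_A=(X_k)_{k\in A}$, let $p_{A,\theta}$ be its probability mass function, and let $\ell_A(\theta)=\log p_{A,\theta}(X_A)$.
This mass function is positive everywhere, since any counts can be produced by clusters of size one.
For $A=\{1,\dots,n\}$ we write $p_{n,\theta}$ and $\ell_n$.
The Fisher information is $\I_n(\theta)=\Var_\theta(\nabla\ell_n(\theta))$.

\section{Conditional mixing properties}
\label{sec:mixing}
The count sequence is not a Markov chain of any order in general.
Our first result says that, given a long stretch of counts, the counts before it and the counts after it are nevertheless almost independent.

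\begin{theorem}
\label{thm:markov}
Assume (A1) and (A3), and fix $\Delta>0$.
There is a sequence $\varepsilon_l\to0$ such that, for all $\theta\in O$ and all consecutive finite intervals $A,B,A'$ of $\mathbb Z$,
\[
\dtv\left(p_{A\cup B\cup A',\theta}\,,\ \frac{p_{A\cup B,\theta}\;p_{B\cup A',\theta}}{p_{B,\theta}}\right)\le\varepsilon_{|B|}.
\]
\end{theorem}

The idea is that a long stretch $B$ contains a run of empty bins.
There are no hidden times in such a run, and the hidden times on its two sides barely interact.
The proof is in Appendix \ref{app:markov}.
The rate it gives is very slow, but we shall need only the uniformity in $A$, $A'$ and $\theta$.

\section{Likelihood estimation from bin-count sequences}
\label{sec:lik}
In this section $\Delta>0$ is arbitrary and fixed, and limits are taken under $\PP_{\theta_0}$ as $n\to\infty$.

\subsection{Local asymptotic normality}
\begin{theorem}
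\label{thm:lan}
Assume (A1)--(A4).
Then $\I_n(\theta_0)/n$ converges to a positive definite matrix $\I$, and the normalised score $S_n=n^{-1/2}\nabla\ell_n(\theta_0)$ converges in law to $\mathcal N(0,\I)$.
For every $M$,
\[
\sup_{|u|\le M}\Big|\ell_n(\theta_0+u/\sqrt n)-\ell_n(\theta_0)-u^\top S_n+\tfrac12u^\top\I u\Big|\to0\quad\text{in probability.}
\]
\end{theorem}

The matrix $\I$ is nonsingular whatever the bin size.
Aliasing therefore never prevents estimation at the rate $\sqrt n$.

\subsection{Maximum likelihood and Bayesian estimation}
\begin{theorem}
\label{thm:mle}
Assume (A1)--(A4), and let $\widehat\theta_n$ be any maximiser of $\ell_n$ over $\Theta$.
\begin{itemize}
\item[(i)] We have $\sqrt n(\widehat\theta_n-\theta_0)=\I^{-1}S_n+o_P(1)$. This vector converges to $\mathcal N(0,\I^{-1})$ in law and with all its moments.
\item[(ii)] $\I_n(\widehat\theta_n)/n\to\I$ in probability, and $2\{\ell_n(\widehat\theta_n)-\ell_n(\theta_0)\}\to\chi^2_d$ in law.
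\item[(iii)] Let a prior on $\Theta$ have a bounded density that is continuous and positive at $\theta_0$. Then the total variation distance between the posterior and $\mathcal N(\widehat\theta_n,(n\I)^{-1})$ tends to $0$ in probability.
\end{itemize}
\end{theorem}

By Theorem \ref{thm:lan}, statement (i) and the convolution theorem \citep[Chapter 8]{vdV1998}, $\widehat\theta_n$ is regular and no regular estimator based on the counts has a smaller asymptotic covariance.
Statement (iii) is the approximation assumed by \citet{Chen2024}, here for the stationary process rather than one started empty.
Both theorems are proved in Appendix \ref{app:lan}.

\section{The effect of the bin size}
\label{sec:wide}
We now let $\Delta$ grow, and write $\I_n^\Delta$ and $\I^\Delta$ for the information matrices at $\theta_0$.
We assume $d\ge3$, as is the case when $\eta$, $\mu$ and some feature of the kernel are unknown.
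We also assume an exponential tail:
\begin{itemize}
\item[(A5)] $\int e^{at}\sup_\theta h_\theta(t)\,\dd t<\infty$ for some $a>0$.
\end{itemize}
Gradients and other quantities are evaluated at $\theta_0$.

\subsection{Fisher information for wide bins}
Let $y_k=y_k(c)$ be the number of points of the cluster $c$ in bin $k$.
The joint factorial cumulants of $(X_1,X_2)$ are
\[
\kappa_{r,s}=\int(y_1)_r(y_2)_s\,Q(\dd c).
\]
For $r,s\ge1$ they converge, as $\Delta\to\infty$, to
\[
b_{r,s}=\int\big(c(-\infty,0]\big)_r\,\big(c(0,\infty)\big)_s\,Q(\dd c).
\]
These numbers describe how the edge of a bin divides the clusters that straddle it.
Let $D$ be the smallest integer $D\ge2$ such that
\[
\nabla\eta,\quad\nabla\mu,\quad\nabla b_{r,s}\quad(r,s\ge1,\ r+s\le D)\qquad\text{span }\mathbb R^d .
\]
Counting these vectors shows that $D(D-1)/2\ge d-2$.
Finally, put $V=\eta\Delta/(1-\mu)^3$ and
\begin{equation}
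\label{eq:J}
J_\Delta=\sum_{\substack{r\ge1,\ s\ge0\\ r+s\le D}}\frac{\nabla\kappa_{r,s}\,\nabla\kappa_{r,s}^\top}{r!\,s!\,V^{r+s}} .
\end{equation}

\begin{theorem}
\label{thm:wide}
Assume (A1)--(A5) and $d\ge3$.
Then $D$ is finite, and there is $\epsilon_\Delta\to0$ as $\Delta\to\infty$ such that, for all $n\ge2$,
\[
(1-\epsilon_\Delta)(n-1)J_\Delta\ \le\ \I_n^\Delta\ \le\ (1+\epsilon_\Delta)\,nJ_\Delta .
\]
In particular $(1-\epsilon_\Delta)J_\Delta\le\I^\Delta\le(1+\epsilon_\Delta)J_\Delta$.
The largest eigenvalue of the efficient covariance $(\I^\Delta)^{-1}$ is of exact order $\Delta^D$.
\end{theorem}

The lower bound is obtained from explicit polynomials of degree at most $D$ in two adjacent counts.
Asymptotically, these polynomials carry all the information.

\subsection{Comparison with spectral estimation}
Let $m=\E X_1$ and $\Gamma_j=\Cov(X_1,X_{1+j})$.
Up to centring, an estimator built smoothly from the empirical mean $\bar X_n$ and the empirical autocovariances has the linearisation
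\[
W_n=w_*(\bar X_n-m)+\sum_{j=0}^{n-1}\frac{w_j}{n}\sum_{k=1}^{n-j}(X_k-m)(X_{k+j}-m).
\]
Here the vectors $w_*,w_j\in\mathbb R^d$ may depend on $\Delta$, and satisfy
\begin{equation}
\label{eq:fisherconsistent}
\sum_j|w_j|^2<\infty,\qquad w_*\nabla m^\top+\sum_{j\ge0}w_j\nabla\Gamma_j^\top=\mathrm{Id}.
\end{equation}
The identity expresses consistency for $\theta$ near $\theta_0$.
Whittle's estimator, computed from the centred counts, has $w_*=0$.
Its asymptotic covariance, given by \citet{Cheysson2022}, is the limit of $n\Var(W_n)$.

\begin{theorem}
\label{thm:whittle}
Assume (A1)--(A5).
There is $a>0$ such that, for all large $\Delta$ and all coefficients satisfying \eqref{eq:fisherconsistent},
\[
\liminf_{n\to\infty}\ n\operatorname{tr}\Var(W_n)\ge e^{a\Delta},
\]
provided that either $d\ge4$, or $d=3$ and $w_*=0$.
\end{theorem}

Theorems \ref{thm:wide} and \ref{thm:whittle} are proved in Appendix \ref{app:wide}.

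\subsection{Examples}
\paragraph{Exponential kernel.}
Let $h(t)=\mu\beta e^{-\beta t}$ and $\theta=(\eta,\mu,\beta)$.
The reduced covariance density of $N$ is proportional to $e^{-\beta(1-\mu)|t|}$, and has total mass $f_2=\eta\mu(2-\mu)/(1-\mu)^3$.
Hence $b_{1,1}=f_2/\{2\beta(1-\mu)\}$ and $D=2$.
Up to exponentially small terms,
\[
\kappa_{1,0}=\frac{\eta\Delta}{1-\mu},\qquad\kappa_{2,0}=\Delta f_2-2b_{1,1},\qquad\kappa_{1,1}=b_{1,1}.
\]
In these coordinates $J_\Delta^{-1}$ is diagonal, with entries $V$, $2V^2$ and $V^2$.
Changing coordinates gives
\[
\big[(\I^\Delta)^{-1}\big]_{\mu\mu}\to\tfrac32(1-\mu)^2,\qquad
\big[(\I^\Delta)^{-1}\big]_{\beta\beta}\sim\left(\frac{2\beta^2(1-\mu)}{\mu(2-\mu)}\right)^2\Delta^2 .
\]
The variance of Whittle's estimator is exponentially large by Theorem \ref{thm:whittle}.
This agrees with the deterioration seen in the simulations of \citet{Cheysson2022}.
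For this kernel, the loss comes from ignoring the empirical mean.

\paragraph{Gamma kernel.}
With unknown shape and scale we have $d=4$, so $D\ge3$.
Every second-order method now has an exponentially large variance, while that of $\widehat\theta_n$ remains polynomial in $\Delta$.

\paragraph{Power law kernel.}
Theorems \ref{thm:lan} and \ref{thm:mle} apply to $h(t)\propto(t_1+t)^{-1-\gamma}$ for all $t_1,\gamma>0$.
This includes the exponent $\gamma=1/2$, for which \citet{Cheysson2022} found that the spectral estimates of $\eta$ and $\mu$ hardly improved with the sample size.

\section{Conclusion}
\label{sec:conclusion}
For count data, maximum likelihood and Bayesian inference are valid and efficient at every bin size, for all the usual causal kernels.
For light tails, widening the bins costs a power of $\Delta$, which can be read off the way bin edges divide clusters.
Restricting attention to the spectrum can cost an exponential factor.
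We have not studied the numerical cost of evaluating the likelihood.
Multivariate, non causal and non stationary processes are outside our results, as is the wide-bin limit for heavy tails.

\appendix
\section{Proof of Theorem \ref{thm:markov}}
\label{app:markov}
In Appendices \ref{app:markov} and \ref{app:lan} we rescale time so that $\Delta=1$.
We may take $\gamma\le1$ and $t_0\ge1$.
Constants are uniform in $\theta\in O$.

By (A3) and integrability, $h(t)\le Ct^{-1-\gamma}$ for $t\ge t_0$.
The delays therefore have a bounded moment of order $\gamma/2$.
Since $\tau^{\gamma/2}$ is at most the sum of the $\gamma/2$-th powers of the delays, $\Ec\,\tau^{\gamma/2}\le C$.
The Markov and Cauchy--Schwarz inequalities give
\begin{equation}
\label{eq:tautail}
\Ec\big[|c|^2\one_{\{\tau>t\}}\big]\le Ct^{-\gamma/4}.
\end{equation}

Given the past before some time, $N$ continues as a Hawkes process whose constant $\eta$ is replaced by a locally integrable \emph{baseline} $b(t)\ge\eta$.
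On a bounded interval, the event times of such a process have density
\begin{equation}
\label{eq:density}
\prod_i\lambda(T_i)\,\exp\Big(-\int\lambda(t)\,\dd t\Big).
\end{equation}
For two baselines $b$ and $b'$, the Kullback--Leibler divergence is $\E\int\{\lambda\log(\lambda/\lambda')-\lambda+\lambda'\}$, which is at most $\eta^{-1}\int(b-b')^2$.
By Pinsker's inequality, the two laws satisfy
\begin{equation}
\label{eq:pinsker}
\dtv^2\le\frac1{2\eta}\int(b-b')^2 .
\end{equation}
This extends to a half-line by a monotone limit.
We also recall that the sum of $c(\phi)$ over the clusters in a set $\mathcal A$ has variance
\begin{equation}
\label{eq:var}
\int_{\mathcal A}c(\phi)^2\,Q(\dd c)\le\int_{\mathcal A}|c|\,c(\phi^2)\,Q(\dd c).
\end{equation}

We first need ordinary mixing at some polynomial rate, without a first moment.

\begin{lemma}
\label{lem:mixing}
$\alpha_N(g)\le Cg^{-\gamma/8}$.
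\end{lemma}
\begin{proof}
Let $g\ge2t_0$.
Write $N=N^-+N^+$, according to whether the root of a cluster is in $(-\infty,0]$ or not.
Let $\widetilde N=\widetilde N^-+N^+$, where $\widetilde N^-$ is an independent copy of $N^-$.
Then $\widetilde N$ has the law of $N$ and is independent of the restriction of $N$ to $(-\infty,0]$.

Condition on the restrictions of $N^-$, $\widetilde N^-$ and $N^+$ to $(-\infty,g]$.
Then $\alpha_N(g)$ is at most the mean total variation distance between the conditional laws of $N$ and $\widetilde N$ on $(g,\infty)$.
These are Hawkes laws whose baselines differ by
\[
f(t)=\int_{(-\infty,g]}h(t-s)\,(N^--\widetilde N^-)(\dd s).
\]
Let $f_0$ be defined in the same way with $h_0=h\one_{[t_0,\infty)}$ in place of $h$.
We have $f=f_0$ on $(g,\infty)$ unless $N^-$ or $\widetilde N^-$ has a point in $(g-t_0,g]$.
That event has probability at most $2\eta t_0\Ec[|c|\one_{\{\tau>g/2\}}]\le Cg^{-\gamma/4}$.

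Now apply \eqref{eq:var}, and integrate over the position of the root:
\[
\E\int_g^\infty f_0^2\le2\eta\,\Ec\Big[|c|\sum_{s\in c}\int_{(g-s)_+}^\infty\int_u^\infty h_0(t)^2\,\dd t\,\dd u\Big]
\le C\,\Ec\Big[|c|\sum_{s\in c}\big(1+(g-s)_+\big)^{-2\gamma}\Big].
\]
By \eqref{eq:tautail}, this is at most $Cg^{-\gamma/4}$.
We conclude by \eqref{eq:pinsker}.
\end{proof}

Fix an integer $r_0\ge t_0+1$.
By (A3), for $r\ge r_0$ the oscillation of $h$ on $(r-1,r+1)$ is at most $\omega_r=Cr^{-2-\gamma}$.
Put $\omega_r=\infty$ for $r<r_0$, with the convention $0\cdot\infty=0$.
For counts $x=(x_1,\dots,x_n)$, define the interaction across $k$ by
\[
E_k(x)=\sum_{1\le i\le k<j\le n}x_i\,(1+x_j/\eta)\,\omega_{j-i}.
\]

\begin{lemma}
\label{lem:cut}
Consider a Hawkes process on $(0,n]$ with baseline $b\ge\eta$, and let $k\le l\le n$.
Let $z$ and $z'$ be configurations on $(0,k]$ that both have counts $x_1,\dots,x_k$.
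The conditional probabilities of the counts $x_{k+1},\dots,x_l$, given $z$ and given $z'$, differ by a factor of at most $e^{E_k(x)}$.
\end{lemma}
\begin{proof}
Fix a configuration on $(k,l]$ with these counts, and match the points of $z$ and $z'$ bin by bin.
In bin $j$, the two intensities differ by at most $\delta_j=\sum_{i\le k}x_i\omega_{j-i}$, and both are at least $\eta$.
The logarithms of the two densities \eqref{eq:density} thus differ by at most $\sum_j(1+x_j/\eta)\delta_j\le E_k(x)$.
Integrate over the configuration.
\end{proof}

Let $\bar E_k$ be the same sum for the stationary sequence $X$, extended to all integers $i\le k<j$.
It is an upper bound for $E_k(X_1,\dots,X_n)$.

\begin{lemma}
\label{lem:goodcut}
For all $\epsilon>0$ and $g\ge1$, the probability that $\bar E_k>\epsilon$ for every $k\in[g,l]$ tends to $0$ as $l\to\infty$, uniformly in $\theta$.
\end{lemma}
\begin{proof}
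For $r\ge r_0$, the terms of $\bar E_k$ with $j-i>r$ have total mean at most $C\sum_{s>r}s\omega_s\le Cr^{-\gamma}$.
With probability at least $e^{-Cr}$, no cluster meets $(k-r,k]$.
On this event only terms with $j-i>r$ remain.
Conditioning on it merely deletes clusters from the Poisson process, so the conditional mean of $\bar E_k$ is at most $Cr^{-\gamma}$.
Taking $r$ large gives $\PP(\bar E_k\le\epsilon/2)\ge\pi_0$, for some $\pi_0>0$ independent of $\theta$.

Now take $K$ sites $k\ge g$, spaced $2R+G$ apart, with $R\ge r_0$.
Split each $\bar E_k$ into the terms with $j-i\le R$ and the others.
The first parts depend on stretches of $N$ that are at least $G$ apart.
Hence the probability that all the $\bar E_k$ exceed $\epsilon$ is at most
\[
(1-\pi_0)^K+K\alpha_N(G)+CKR^{-\gamma}/\epsilon .
\]
Choose $K$ large, and then $R$ and $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:markov}]
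By stationarity, let $B=\{1,\dots,l\}$ and $A'=\{l+1,\dots,n\}$.
Let $\zeta$ be the restriction of $N$ to $(-\infty,0]$, and $\zeta'$ an independent copy.
Given $\zeta$, the counts on $B\cup A'$ have the law $P^\zeta$ associated with the baseline $b_\zeta(t)=\eta+\int h(t-s)\zeta(\dd s)$.

Fix $g\in[t_0,l]$.
Let $P^{\zeta,\zeta'}$ be the law associated with the baseline equal to $b_\zeta$ on $(0,g]$ and to $b_{\zeta'}$ afterwards.
By \eqref{eq:var} and \eqref{eq:campbell}, $\Var\,b_\zeta(t)\le C\int_t^\infty h^2\le Ct^{-1-2\gamma}$ for $t\ge t_0$.
So \eqref{eq:pinsker} gives
\begin{equation}
\label{eq:hybrid}
\E\,\dtv(P^\zeta,P^{\zeta,\zeta'})\le Cg^{-\gamma}.
\end{equation}

Call $x$ \emph{good} if $E_k(x)\le\epsilon$ for some $k\in[g,l]$.
For such $x$ and $k$, let $F_n(z)$ and $F_l(z)$ be the conditional probabilities of $x_{k+1},\dots,x_n$ and of $x_{k+1},\dots,x_l$, given the configuration $z$ on $(0,k]$.
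These functions are the same under $P^{\zeta,\zeta'}$ and $P^{\zeta'}$, since the baselines agree after time $g$.
Under either law, the conditional probability of $x_{A'}$ given $x_B$ is an average of $F_n$ divided by an average of $F_l$.
The averages are over configurations with counts $x_1,\dots,x_k$.
Lemma \ref{lem:cut} therefore yields
\[
P^{\zeta'}(x_{A'}\mid x_B)\ge e^{-4\epsilon}P^{\zeta,\zeta'}(x_{A'}\mid x_B).
\]
It follows that $P^{\zeta,\zeta'}$ is within $4\epsilon+P^{\zeta,\zeta'}(\text{not good})$ of the law $P^{\zeta,\zeta'}(x_B)P^{\zeta'}(x_{A'}\mid x_B)$.

Use \eqref{eq:hybrid} to replace $P^{\zeta,\zeta'}$ by $P^\zeta$ in its three occurrences, and average over $\zeta'$.
With the transition kernel $\mathsf K(x_{A'}\mid x_B)=\E P^{\zeta'}(x_{A'}\mid x_B)$, we obtain
\[
\E\,\dtv\big(P^\zeta,\ P^\zeta(x_B)\mathsf K(x_{A'}\mid x_B)\big)\le\delta,
\]
where $\delta=4\epsilon+Cg^{-\gamma}+\PP(\bar E_k>\epsilon\text{ for all }k\in[g,l])$.
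Since $X_A$ is a function of $\zeta$, the law $p_{A\cup B\cup A'}$ is within $\delta$ of $p_{A\cup B}\mathsf K$.
Summing over $x_A$, the law $p_{B\cup A'}$ is within $\delta$ of $p_B\mathsf K$.
Hence $p_{A\cup B}\,p_{B\cup A'}/p_B$ is also within $\delta$ of $p_{A\cup B}\mathsf K$.

The distance in the theorem is thus at most $2\delta$.
Let $l\to\infty$ using Lemma \ref{lem:goodcut}, and then let $g\to\infty$ and $\epsilon\to0$.
\end{proof}

\section{Proofs of Theorems \ref{thm:lan} and \ref{thm:mle}}
\label{app:lan}
With respect to a measure that does not depend on $\theta$, the measure $Q_\theta$ has density
\[
q_\theta(c)=\eta_\theta\,e^{-\mu_\theta|c|}\prod_eh_\theta(t_e),
\]
where the $t_e$ are the delays along the edges of $c$.
The derivatives of $\log q_\theta$ of orders $1$ to $3$ are bounded by $C\Lambda(c)$, where $\Lambda(c)=|c|+\sum_eL(t_e)$.
By (A1) and (A2), all moments of $\Lambda$ are bounded uniformly in $\theta$.

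On a small ball in $O$, the function $\sup_\theta h_\theta$ has integral less than $1$.
There, $q_\theta(c)$ is at most $Ce^{\epsilon|c|}$ times the cluster density associated with $\sup_\theta h_\theta$, and $\epsilon$ tends to $0$ with the radius.
This domination justifies the differentiations under integral signs below.

We call a finite sequence $\mathbf x$ of counts a \emph{word}.
Let $\varphi_{\mathbf x}(\theta)$ be its probability, and $\widehat\varphi_{\mathbf x,n}$ its frequency among the blocks of the same length in $X_1,\dots,X_n$.

\begin{lemma}
\label{lem:moments}
Let $q\ge1$ and $1\le|\alpha|\le3$. Norms are taken under $\PP_\theta$.
\begin{itemize}
\item[(i)] $\|\partial^\alpha p_{n,\theta}/p_{n,\theta}\|_q+\|\partial^\alpha\ell_n(\theta)\|_q\le C_qn^{|\alpha|/2}$.
\item[(ii)] If the segment $[\theta,\theta']$ lies in $O$, then $\mathrm{KL}(p_{n,\theta},p_{n,\theta'})\le Cn|\theta-\theta'|^2$.
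\item[(iii)] $\|\widehat\varphi_{\mathbf x,n}-\varphi_{\mathbf x}(\theta)\|_q\le C_{q,\mathbf x}n^{-1/2}$ for $n$ at least the length of $\mathbf x$.
\end{itemize}
\end{lemma}
\begin{proof}
The clusters that meet $(0,n]$ form a finite Poisson process.
Its density is $\bar p_\theta=\exp(-\int q_\theta)\prod_cq_\theta(c)$, where the integral is over these clusters.

(i) By \eqref{eq:campbell}, a first derivative of $\log\bar p_\theta$ is a centred Poisson integral whose cumulants are $O(n)$.
Its $L^q$ norm is therefore $O(\sqrt n)$.
The second and third derivatives have $L^q$ norm $O(n)$.
Hence $\|\partial^\alpha\bar p_\theta/\bar p_\theta\|_q\le C_qn^{|\alpha|/2}$.
The ratio $\partial^\alpha p_{n,\theta}/p_{n,\theta}$ is the conditional expectation of $\partial^\alpha\bar p_\theta/\bar p_\theta$ given the counts, so it obeys the same bound.
The derivatives of $\ell_n$ are polynomials in these ratios, homogeneous in the total order of differentiation.

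(ii) The divergence is at most that of the two Poisson processes.
The latter is at most $\int(q_\theta+q_{\theta'})\log^2(q_{\theta'}/q_\theta)\le Cn|\theta-\theta'|^2$.

(iii) Write the Poisson process as a sum of $n$ independent and identically distributed Poisson processes.
By \eqref{eq:campbell}, the number of points that each of them puts in $(0,n]$ has bounded moments.
Adding or removing one point changes the number of occurrences of $\mathbf x$ by at most the length of $\mathbf x$.
Revealing the $n$ processes in turn thus gives martingale differences that are bounded in $L^q$.
Burkholder's inequality concludes.
\end{proof}

By (ii) and the entropy inequality $P(\mathcal A)\log\{1/P'(\mathcal A)\}\le\mathrm{KL}(P,P')+\log2$, the laws of the data at any two parameter sequences within $O(n^{-1/2})$ of $\theta_0$ are mutually contiguous.

From now on, a dot denotes the derivative at $\theta_0$ in a direction $v$.
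We put $H(t)=\int_t^\infty h$ and $G(z)=\Ec z^{|c|}$.
The function $G$ depends only on $\mu$, and maps $[0,1]$ onto itself.
Identifiability of parametric models from aggregated data was studied by \citet{Zhou2022}.
We need the following quantitative form.

\begin{lemma}
\label{lem:ident}
There is a finite family of words whose vector of probabilities $\varphi(\theta)$ has an injective derivative at $\theta_0$ and satisfies $|\varphi(\theta)-\varphi(\theta_0)|\ge a|\theta-\theta_0|$ on $\Theta$.
\end{lemma}
\begin{proof}
We show that (a) the probabilities of all words determine $(\eta,h)$, and (b) if they all have derivative zero in the direction $v$, then $v=0$.
This suffices.
By (b), finitely many words give an injective derivative, and hence the inequality near $\theta_0$.
By (a), (A4) and compactness, finitely many more words give it on the rest of $\Theta$.

Let $A$ be a finite interval and $x_A\ne0$.
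The $Q$-measure of the clusters with counts $x_A$ on $A$ is a coefficient of the logarithm of the generating function of $X_A$.
It is therefore a smooth function of finitely many word probabilities.
Let $A$ increase to $\mathbb Z$, and use dominated convergence.
We find that the $Q$-measure $\nu(x)$ of the clusters with any given complete sequence of counts $x$ is determined by the word probabilities.
In case (b), we find $\dot\nu(x)=0$.

The clusters whose first point is in bin $1$ and which have size one or two have measure $\eta e^{-\mu}$ and $\eta\mu e^{-2\mu}$ respectively.
The ratio $\mu e^{-\mu}$ has a positive derivative on $(0,1)$.
So $\eta$, $\mu$ and $G$ are determined, and in case (b) their derivatives vanish.

For $k\ge1$, consider the clusters with no point before bin $1$, one point in bin $1$, and no point in bins $2,\dots,k$.
The point in bin $1$ is the root, say at time $k-t$.
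It has no child before time $k$, and a Poisson number of later children with mean $H(t)$.
The integral of $z^{|c|-1}$ over these clusters is thus
\begin{equation}
\label{eq:ident}
\eta e^{-\mu}\int_{k-1}^ke^{G(z)H(t)}\,\dd t,\qquad0\le z\le1 .
\end{equation}
This determines the law of $H(t)$ for $t$ uniform on $[k-1,k]$.
Since $H$ is continuous and nonincreasing, it determines $H$ on that interval, which proves (a).

In case (b), differentiating \eqref{eq:ident} and expanding in powers of $G(z)$ gives $\int_{k-1}^k\dot HH^j=0$ for all $j\ge0$.
By (A2), $\dot h=0$ wherever $h=0$.
So the continuous function $\dot H$ is constant on every level set of $H$.
It is therefore a continuous function of $H$ on $[k-1,k]$, and hence a uniform limit of polynomials in $H$.
This gives $\int_{k-1}^k\dot H^2=0$ for every $k$.
Thus $\dot h=0$ a.e., and $v=0$ by (A4).
\end{proof}

\begin{lemma}
\label{lem:info}
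$\I_n(\theta_0)/n$ converges to a positive definite matrix $\I$.
\end{lemma}
\begin{proof}
Fix a unit vector $v$, and put $i(n)=v^\top\I_n(\theta_0)v\le Cn$.
Place $k=\lfloor n/(m+\lceil\sqrt m\rceil)\rfloor$ intervals $A$ of length $m$ in $\{1,\dots,n\}$, with gaps of length $\lceil\sqrt m\rceil$.
Let $F$ be the sum of their scores $\dot\ell_A$.
Since $\dot\ell_A=\E[\dot\ell_n\mid X_A]$, we have $\E[F\dot\ell_n]=k\,i(m)$.
By \eqref{eq:davydov} and Lemmas \ref{lem:mixing} and \ref{lem:moments},
\[
\Var F\le k\,i(m)+Ck^2m^{1-2\rho},\qquad\rho=\gamma/64 .
\]
Expanding $\E(\dot\ell_n-F)^2\ge0$ gives
\[
\frac{i(n)}n\ge\frac{i(m)}m-C\Big(m^{-1/2}+\frac mn+\frac nm\,m^{-2\rho}\Big).
\]
When $m^{1+\rho/2}\le n\le m^{1+\rho}$, the error is at most $Cm^{-\rho/2}$.
This remains true for real $m,n\ge2$ if we set $i(t)=i(\lfloor t\rfloor)$.

For fixed $m$, every large $n$ equals $m^{s^j}$ for some integer $j$ and some $s\in[1+\rho/2,1+\rho]$.
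Summing the errors along $m,m^s,m^{s^2},\dots$ gives $\liminf_n i(n)/n\ge i(m)/m-Cm^{-\rho/2}$.
So $i(n)/n$ converges, and by polarisation so does the matrix.

Finally, the Cram\'er--Rao inequality and Lemma \ref{lem:moments}(iii) give $\dot\varphi_{\mathbf x}^2\le C_{\mathbf x}\,i(n)/n$ for every word.
The limit is therefore positive by Lemma \ref{lem:ident}.
\end{proof}

The next lemma is where Theorem \ref{thm:markov} is used.

\begin{lemma}
\label{lem:hessian}
Let $\theta_n=\theta_0+O(n^{-1/2})$.
Then $\I_n(\theta_n)/n\to\I$ and $\E_{\theta_n}|n^{-1}\nabla^2\ell_n(\theta_n)+\I|\to0$.
\end{lemma}
\begin{proof}
Probabilities are under $\PP_{\theta_n}$ unless stated otherwise.

\emph{Step 1: the Hessian is almost additive.}
Let $A,B,A'$ be consecutive intervals in $\{1,\dots,n\}$, with $|B|\to\infty$, and put
\[
\mathcal R=\ell_{A\cup B\cup A'}-\ell_{A\cup B}-\ell_{B\cup A'}+\ell_B .
\]
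We claim that $n^{-1}\nabla^2\mathcal R(\theta_n)\to0$ in probability.
Fix a unit vector $v$ and $t>0$, and let $\theta_n^\pm=\theta_n\pm tv/\sqrt n$.
By Theorem \ref{thm:markov}, $\mathcal R(\theta_n)\to0$ in probability, and $\mathcal R(\theta_n^\pm)\to0$ in probability under $\PP_{\theta_n^\pm}$.
By contiguity, the last convergence also holds under $\PP_{\theta_n}$.

Let $E$ be one of the four intervals in $\mathcal R$.
Apply Taylor's formula to $p_{E,\theta}$, and bound the remainder in $\ell^1$ by Lemma \ref{lem:moments}(i).
For $t\le1$ this gives
\[
\frac{p_{E,\theta_n^\pm}}{p_{E,\theta_n}}=1\pm tY_1+\tfrac12t^2Y_2+t^3Y_3^\pm,
\]
where $\E|Y_1|$, $\E|Y_2|$ and $\E|Y_3^\pm|$ are at most $C$, and $Y_2-Y_1^2=n^{-1}v^\top\nabla^2\ell_E(\theta_n)v$.
With probability at least $1-C/M$, all these variables are bounded by $M$ for the four intervals.
On this event, for $t$ small enough in terms of $M$, taking logarithms yields
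\[
\big|n^{-1}v^\top\nabla^2\mathcal R(\theta_n)v\big|\le t^{-2}\big|\mathcal R(\theta_n^+)+\mathcal R(\theta_n^-)-2\mathcal R(\theta_n)\big|+C_Mt .
\]
Let $n\to\infty$, then $t\to0$, then $M\to\infty$. The claim follows by polarisation.

\emph{Step 2: the Hessian concentrates.}
Fix $K\ge3$, and let $m=\lfloor n/K\rfloor+\lfloor\sqrt n\rfloor$.
Cover $\{1,\dots,n\}$ by $K$ intervals $E_1,\dots,E_K$ of length $m$, placed as evenly as possible.
Consecutive intervals then overlap on a length of order $\sqrt n$.
Apply Step 1 successively, for $j=1,\dots,K-1$, with $A\cup B=E_1\cup\dots\cup E_j$ and $B\cup A'=E_{j+1}$.
The Hessians of the overlaps are $O(\sqrt n)$ in $L^4$, so
\[
n^{-1}\nabla^2\ell_n(\theta_n)=n^{-1}\sum_{j=1}^K\nabla^2\ell_{E_j}(\theta_n)+o_P(1).
\]
All terms are bounded in $L^4$, so the remainder also tends to $0$ in $L^2$.

Each entry of each term of the sum, divided by $n$, has variance at most $C/K^2$.
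Terms whose indices differ by at least two are asymptotically uncorrelated, by \eqref{eq:davydov} and Lemma \ref{lem:mixing}.
The entries of $n^{-1}\nabla^2\ell_n(\theta_n)$ thus have limiting variance at most $C/K$.
Since $K$ is arbitrary, their variances tend to $0$.

\emph{Step 3: the mean.}
Taking expectations in the last display gives $\I_n(\theta_n)/n-\I_m(\theta_n)/m\to0$.
By Lemma \ref{lem:moments}(i), the function $\I_m(\theta)=-\E_\theta\nabla^2\ell_m(\theta)$ is Lipschitz near $\theta_0$, with constant $Cm^{3/2}$.
Hence
\[
\limsup_n\ m^{-1}|\I_m(\theta_n)-\I_m(\theta_0)|\le CK^{-1/2}.
\]
Apply Lemma \ref{lem:info} and let $K\to\infty$.
\end{proof}

Write $\theta_u=\theta_0+u/\sqrt n$ and $Z_n(u)=\exp\{\ell_n(\theta_u)-\ell_n(\theta_0)\}$.

\begin{proof}[Proof of Theorem \ref{thm:lan}]
Fix $u$, and put $e_n(t)=u^\top\{n^{-1}\nabla^2\ell_n(\theta_{tu})+\I\}u$.
Then
\begin{equation}
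\label{eq:taylor}
\log Z_n(tu)=tu^\top S_n-\tfrac12t^2u^\top\I u+\int_0^t(t-s)e_n(s)\,\dd s .
\end{equation}
By Lemma \ref{lem:hessian} and bounded convergence,
\[
\E_{\theta_0}\int_0^1Z_n(tu)|e_n(t)|\,\dd t=\int_0^1\E_{\theta_{tu}}|e_n(t)|\,\dd t\to0 .
\]
Let $0<\epsilon<1$ and $M'=M+u^\top\I u+1$.
Suppose that $|u^\top S_n|\le M$ and $\int_0^1Z_n(tu)|e_n(t)|\dd t\le\epsilon e^{-M'}$.
If $\log Z_n(tu)$ first reached $-M'$ at some $t\le1$, we would have $\int_0^t|e_n|\le\epsilon$, contradicting \eqref{eq:taylor}.
So it does not reach $-M'$, and $\int_0^1|e_n|\le\epsilon$.
Since $S_n$ is bounded in $L^2$, this proves the expansion at the fixed point $u$.

Let $S$ be a subsequential limit in law of $S_n$.
By contiguity and Le Cam's first lemma, $\E\exp(u^\top S-u^\top\I u/2)=1$ for all $u$.
Hence $S\sim\mathcal N(0,\I)$.

For uniformity, fix $q>d$ and a unit cube $\mathcal U$ such that $\theta_u\in O$ for $u\in\mathcal U$.
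By Morrey's inequality, the H\"older norm of $Z_n^{1/q}$ on $\mathcal U$, with exponent $1-d/q$, satisfies
\begin{equation}
\label{eq:morrey}
\big\|Z_n^{1/q}\big\|_{C^{1-d/q}(\mathcal U)}^q\le C\int_{\mathcal U}Z_n(u)\big(1+|n^{-1/2}\nabla\ell_n(\theta_u)|^q\big)\,\dd u .
\end{equation}
The right side has bounded expectation by Lemma \ref{lem:moments}(i).
So $Z_n$ is tight in $C(\mathcal U)$, and $Z_n(u)-\exp(u^\top S_n-u^\top\I u/2)$ tends to $0$ uniformly on $\mathcal U$, in probability.
The exponential is bounded below in probability, so we may take logarithms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mle}]
We first show that, for every $k\ge1$, all large $n$ and all $M\ge1$,
\begin{equation}
\label{eq:tail}
\PP_{\theta_0}\big(Z_n(u)\ge|u|^{-k}\text{ for some $u$ with }|u|\ge M,\ \theta_u\in\Theta\big)\le C_kM^{-k}.
\end{equation}
It suffices to treat large $M$.
Let $\mathcal U$ be a cube of the unit lattice containing a point $u_*$ with $|u_*|\ge M$ and $\theta_{u_*}\in\Theta$.
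For large $n$, all the $\theta_u$ with $u\in\mathcal U$ lie in $O$.
With $\varphi$ and $a$ from Lemma \ref{lem:ident}, and $\widehat\varphi_n$ the corresponding frequencies, put
\[
\mathcal A=\big\{\sqrt n\,|\widehat\varphi_n-\varphi(\theta_0)|\le a|u_*|/4\big\}.
\]
Since $\varphi$ has a bounded derivative, $\sqrt n|\varphi(\theta_u)-\varphi(\theta_0)|\ge a|u_*|/2$ on $\mathcal U$.
By Lemma \ref{lem:moments}(iii), for every $j$, both $\PP_{\theta_0}(\mathcal A^c)$ and $\sup_{u\in\mathcal U}\PP_{\theta_u}(\mathcal A)$ are at most $C_j|u_*|^{-2j}$.
By \eqref{eq:morrey} and the Cauchy--Schwarz inequality,
\[
\E_{\theta_0}\Big[\one_{\mathcal A}\sup_{\mathcal U}Z_n\Big]\le C\sup_{u\in\mathcal U}\PP_{\theta_u}(\mathcal A)^{1/2}\le C_j|u_*|^{-j}.
\]
The event in \eqref{eq:tail} thus occurs within $\mathcal U$ with probability at most $C|u_*|^{k-j}$.
Taking $j=2k+d+1$ and summing over the cubes proves \eqref{eq:tail}.

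The vector $\widehat u_n=\sqrt n(\widehat\theta_n-\theta_0)$ satisfies $Z_n(\widehat u_n)\ge1$.
By \eqref{eq:tail}, all its moments are bounded.
The uniform expansion of Theorem \ref{thm:lan} then gives $\widehat u_n=\I^{-1}S_n+o_P(1)$, and (i) follows.
It also gives $2\log Z_n(\widehat u_n)=S_n^\top\I^{-1}S_n+o_P(1)$.
Lemma \ref{lem:hessian} holds along every sequence, so $\I_n(\theta_u)/n\to\I$ uniformly on bounded sets of $u$.
This proves (ii).

For (iii), the posterior density of $u$ is proportional to $Z_n(u)$ times the prior density at $\theta_u$.
On $\{|u|\le M\}$, this product is uniformly approximated by a multiple of the $\mathcal N(\I^{-1}S_n,\I^{-1})$ density, and the multiple is bounded below.
By \eqref{eq:tail} with $k=d+1$, its integral over $\{|u|>M\}$ is at most $C/M$, with probability at least $1-CM^{-d-1}$.
Let $n\to\infty$ and then $M\to\infty$.
\end{proof}

\section{Proofs of Theorems \ref{thm:wide} and \ref{thm:whittle}}
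\label{app:wide}
We return to the original time scale and work at $\theta_0$.
Throughout, $v$ is a unit vector, and all estimates are uniform in $v$ and $n$.
Put $\psi(c)=\dot q(c)/q(c)$, so that $|\psi|\le C\Lambda$.
The symbol $\varrho$ denotes any quantity that is $O(\Delta^{-k})$ for every $k$.

By (A5), $\Ec\sum_{s\in c}e^{as}=(1-\int e^{at}h(t)\dd t)^{-1}$ is finite for small $a$.
So $\tau$ has an exponential tail, and the same holds for the dominating clusters of Appendix \ref{app:lan}.
We shall also use that $\alpha_N(g)\le Ce^{-ag}$ when $h$ has an exponential moment \citep[Theorem 1]{Cheysson2022}.
Note that the integral of a translation invariant $F$ over the clusters with points on both sides of a given time is $\eta\,\Ec[\tau F]$.

\begin{lemma}
\label{lem:D}
$D$ is finite.
\end{lemma}
\begin{proof}
Suppose that $\dot\eta=\dot\mu=0$ and $\dot b_{r,s}=0$ for all $r,s\ge1$.
We must reach a contradiction.
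For $i,j\ge1$, let $\nu(i,j)$ be the $Q$-measure of the clusters with $i$ points in $(-\infty,0]$ and $j$ points in $(0,\infty)$.
Since $|c|$ has an exponential moment, the series
\[
\sum_{i,j\ge1}\dot\nu(i,j)(z^i-1)(w^j-1)
\]
is analytic on a polydisc of radius larger than one.
Its Taylor coefficients at $(1,1)$ are the $\dot b_{r,s}/(r!s!)$, so it vanishes identically.
Hence $\dot\nu=0$.

As in \eqref{eq:ident},
\[
\sum_{j\ge1}\nu(1,j)z^j=\eta e^{-\mu}\int_0^\infty\big(e^{G(z)H(t)}-1\big)\dd t .
\]
Differentiating gives $\int_0^\infty\dot HH^j=0$ for all $j\ge0$.
The function $\dot H$ is integrable and, as in Lemma \ref{lem:ident}, it is a uniform limit of polynomials in $H$ on the compact interval $[0,\infty]$.
Therefore $\dot H=0$, contradicting (A4).
\end{proof}

Write $J(v)=v^\top J_\Delta v$.

\begin{lemma}
\label{lem:J}
The smallest eigenvalue of $J_\Delta$ is of exact order $\Delta^{-D}$.
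For fixed $r\ge1$ and $s\ge0$ with $r+s>D$, we have $\dot\kappa_{r,s}^2V^{-r-s}\le CJ(v)/\Delta$.
\end{lemma}
\begin{proof}
Let $f_r=\eta\,\Ec(|c|)_r$, which is a smooth function of $(\eta,\mu)$.
A cluster with $\tau\le\Delta$ meets at most two bins, and they are adjacent.
For such a cluster, Vandermonde's identity gives
\[
(|c|)_r=\sum_k(y_k)_r+\sum_k\sum_{i=1}^{r-1}\binom ri(y_k)_i(y_{k+1})_{r-i}.
\]
Integrate this against $\psi Q$ over the clusters rooted in bin $1$, and use translation invariance.
Here, and in the comparison of $\kappa_{r,s}$ with $b_{r,s}$, the clusters with $\tau>\Delta$ contribute only $\varrho$.
We obtain
\begin{equation}
\label{eq:kappa}
\dot\kappa_{r,s}=\dot b_{r,s}+\varrho\quad(s\ge1),\qquad
\dot\kappa_{r,0}=\Delta\dot f_r-\sum_{i=1}^{r-1}\binom ri\dot b_{i,r-i}+\varrho .
\end{equation}
The same identities hold without the dots.

The terms $(1,0)$, $(2,0)$ and $(1,1)$ of \eqref{eq:J} show that $\dot f_1^2+\dot f_2^2\le CJ(v)+\varrho$.
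The map $(\eta,\mu)\mapsto(f_1,f_2)$ has an invertible derivative, so $\dot\eta^2+\dot\mu^2\le CJ(v)+\varrho$.
Moreover $\Delta^{-D}\dot b_{r,s}^2\le CJ(v)+\varrho$ for $r+s\le D$.
By the definition of $D$, it follows that $J(v)\ge a\Delta^{-D}$ for large $\Delta$.
Consequently $\dot f_r^2\le C_rJ(v)$ for every $r$.

For $r+s>D\ge2$, \eqref{eq:kappa} now gives
\[
\dot\kappa_{r,s}^2V^{-r-s}\le C\Delta^{-D-1}+C\one_{\{s=0\}}\Delta^{2-r}J(v)\le CJ(v)/\Delta .
\]
Finally, since $D$ is minimal and $d\ge3$, some unit vector $v$ has $\dot\eta=\dot\mu=0$ and $\dot b_{r,s}=0$ for all $r+s<D$.
For this vector, \eqref{eq:kappa} gives $J(v)\le C\Delta^{-D}$.
\end{proof}

Let $\He_j$ be the Hermite polynomials, defined by $\sum_j\He_j(x)t^j/j!=e^{tx-t^2/2}$.
They are orthogonal under the standard normal law, with squared norms $j!$.
Let $\xi_k$ be the number of clusters of size one in bin $k$.
The $\xi_k$ are independent Poisson variables with mean $\sigma=\eta e^{-\mu}\Delta$, and are independent of the other clusters.

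\begin{proof}[Proof of the upper bound in Theorem \ref{thm:wide}]
The score $\dot\ell_n$ is the conditional expectation, given the counts, of the centred sum of $\psi(c)$ over the clusters that meet $(0,n\Delta]$.
We shall replace this sum by a variable with the same conditional expectation and a much smaller variance.

Call a cluster \emph{short} if $\tau\le\Delta$ and $|c|\le\log^2\Delta$.
By \eqref{eq:campbell}, the centred sum over the other clusters has variance at most $n\varrho$.
Let $\Psi$ be the centred sum over the short clusters.
Write $X=(X_1,\dots,X_n)$ and $y=(y_1,\dots,y_n)$.
For bounded $f$, Mecke's formula \citep[Theorem 4.1]{Last2017} gives
\begin{equation}
\label{eq:mecke}
\E[f(X)\Psi]=\int_{\text{short}}\E\big[f(X+y(c))-f(X)\big]\,\psi(c)\,Q(\dd c).
\end{equation}

Let $U_k$ be the total size of the clusters that lie entirely in bin $k$.
The $U_k$ are independent, have a common mass function $\pi$ that is positive on the nonnegative integers, and are independent of $X-U$.
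Hence
\[
\E f(X+y)=\E\Big[f(X)\prod_k\frac{\pi(U_k-y_k)}{\pi(U_k)}\Big].
\]
Define $\delta\pi(u)=\pi(u-1)-\pi(u)$ and $R_j=\delta^j\pi/\pi$.
Then $\pi(u-i)/\pi(u)=\sum_j\binom ijR_j(u)$, and $\E R_j(U_1)=0$ for $j\ge1$.
Substituting in \eqref{eq:mecke} shows that $\E[\Psi\mid X]=\E[Y\mid X]$, where
\[
Y=\sum_{k=1}^n\sum_{r\ge1}g_{r,0}R_r(U_k)+\sum_{k=1}^{n-1}\sum_{r,s\ge1}g_{r,s}R_r(U_k)R_s(U_{k+1})
\]
and
\[
g_{r,s}=\int_{\text{short}}\binom{y_1}r\binom{y_2}s\psi\,\dd Q .
\]
The $2n-1$ terms of the sums over $k$ are orthogonal.
For fixed $r$ and $s$, we have $g_{r,s}=\dot\kappa_{r,s}/(r!s!)+\varrho$.

We next estimate the $R_j$.
Since $U_1$ is the sum of $\xi_1$ and an independent variable, $R_j(U_1)=\E[\mathsf C_j(\xi_1)\mid U_1]$, where the $\mathsf C_j$ are the Charlier polynomials:
\[
\sum_j\mathsf C_j(\xi)\,t^j/j!=e^{-t}(1+t/\sigma)^\xi .
\]
This generating function shows that $\|\mathsf C_j(\xi_1)\|_2^2=j!\,\sigma^{-j}$, and that $\sigma^{j/2}\mathsf C_j(\xi_1)$ is bounded in $L^4$ for fixed $j$.
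By Jensen's inequality, $\|R_j(U_1)\|_2^2\le j!\,\sigma^{-j}$, and $V^{j/2}R_j(U_1)$ is bounded in $L^4$.

The variable $U_1$ has variance $V+O(1)$ and higher cumulants $O(\Delta)$.
Its characteristic function is bounded in modulus by $e^{-\sigma(1-\cos t)}$.
Fourier inversion and dominated convergence thus give, uniformly in the integer $u$,
\[
V^{(j+1)/2}\,\delta^j\pi(u)=\He_j(x)\frac{e^{-x^2/2}}{\sqrt{2\pi}}+o(1),\qquad x=\frac{u-\E U_1}{\sqrt V}.
\]
So the $V^{j/2}R_j(U_1)$ converge jointly in law to the Hermite polynomials of one standard normal variable.
With the $L^4$ bound, this gives
\[
V^{(i+j)/2}\,\E\big[R_i(U_1)R_j(U_1)\big]\to j!\,\one_{\{i=j\}}.
\]

Now split $Y$ according to the order $r+s$.
By the last display, the orders up to $D$ have variance at most $(1+o(1))nJ(v)$.
By Lemma \ref{lem:J}, the orders $D+1$ and $D+2$ have variance $o(nJ(v))$.
For the higher orders, we use $|g_{r,s}|\le C\Delta(\log^2\Delta)^{r+s}/(r!s!)$.
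Their total $L^2$ norm is at most
\[
C\sqrt n\,\Delta\sum_{j\ge D+3}j\left(\frac{\log^2\Delta}{\sqrt\sigma}\right)^j=o\big(\sqrt n\,\Delta^{-D/2}\big).
\]
Since $J(v)\ge a\Delta^{-D}$, we conclude that
\[
v^\top\I_n^\Delta v\le\big(\|Y\|_2+\sqrt{n\varrho}\big)^2\le(1+o(1))\,nJ(v).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:wide}]
Consider the formal power series
\[
\Phi_\theta(t,u)=\E_\theta\big[(1+t)^{X_1}(1+u)^{X_2}\big]=\exp\sum_{(r,s)\ne(0,0)}\kappa_{r,s}(\theta)\frac{t^ru^s}{r!\,s!}.
\]
Let $P_{r,s}(x_1,x_2)$ be the coefficient of $t^ru^s$ in $(1+t)^{x_1}(1+u)^{x_2}/\Phi_{\theta_0}(t,u)$.
Its expectation under $\PP_\theta$ is the corresponding coefficient of $\Phi_\theta/\Phi_{\theta_0}$.
The derivative of this expectation at $\theta_0$ is therefore $\dot\kappa_{r,s}/(r!s!)$.
Put
\[
F=\sum_{k=1}^{n-1}F_k,\qquad F_k=\sum_{\substack{r\ge1,\ s\ge0\\r+s\le D}}\dot\kappa_{r,s}V^{-r-s}P_{r,s}(X_k,X_{k+1}).
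\]
The derivative of $\E_\theta F$ at $\theta_0$ in the direction $v$ is $(n-1)J(v)$.

Let $\widetilde X_k=(X_k-m)/\sqrt V$.
All joint cumulants of the counts are $O(\Delta)$, covariances between distinct bins are $O(1)$, and $\Var X_k=V+O(1)$.
So the joint moments of the $\widetilde X_k$ converge to those of independent standard normal variables.

Replace $(t,u)$ by $(t,u)/\sqrt V$ in the series that defines $P_{r,s}(X_k,X_{k+1})$.
Its logarithm becomes
\[
t\widetilde X_k+u\widetilde X_{k+1}-\tfrac12(t^2+u^2)
\]
plus a series whose coefficients tend to $0$ in every $L^q$.
For instance, the coefficient of $t^2$ is $-(X_k+\kappa_{2,0})/(2V)$, and $m+\kappa_{2,0}=\Var X_k$.
It follows that, in every $L^q$,
\[
r!\,s!\,V^{-(r+s)/2}P_{r,s}(X_k,X_{k+1})=\He_r(\widetilde X_k)\He_s(\widetilde X_{k+1})+o(1).
\]
Because $r\ge1$, distinct triples $(k,r,s)$ give orthogonal Hermite products in the limit.
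Hence $\Var F_1=(1+o(1))J(v)$, $\|F_1\|_4^2\le CJ(v)$, and $\Cov(F_1,F_{1+l})=o(J(v))$ for $l=1,2$.
For $l\ge3$, \eqref{eq:davydov} gives $|\Cov(F_1,F_{1+l})|\le Ce^{-a(l-2)\Delta}J(v)$.

Therefore $\Var F\le(1+o(1))(n-1)J(v)$.
The Cram\'er--Rao inequality yields $v^\top\I_n^\Delta v\ge(1-o(1))(n-1)J(v)$.
The remaining statements of Theorem \ref{thm:wide} follow by letting $n\to\infty$ and from Lemmas \ref{lem:D} and \ref{lem:J}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:whittle}]
Choose a unit vector $v$ with $\dot\Gamma_0=\dot\Gamma_1=0$ and, if $d\ge4$, also $\dot m=0$.
In both cases of the theorem, \eqref{eq:fisherconsistent} gives
\[
\sum_{j\ge2}(v^\top w_j)\,\dot\Gamma_j=1 .
\]
We have $\Gamma_j=\int y_1y_{1+j}\,\dd Q$, and only clusters with $\tau>(j-1)\Delta$ contribute to this integral.
By \eqref{eq:campbell}, for $j\ge2$,
\[
|\dot\Gamma_j|\le\eta\Delta\,\Ec\big[|c|^2|\psi|\one_{\{\tau>(j-1)\Delta\}}\big]\le C\Delta e^{-a(j-1)\Delta}.
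\]
By the Cauchy--Schwarz inequality, $\sum_{j\ge2}(v^\top w_j)^2\ge e^{a\Delta}$ for large $\Delta$.

Condition on all clusters of size at least two.
Then $v^\top W_n$ is a quadratic polynomial in the independent variables $\xi_k-\sigma$.
For $j\ge1$, the monomial $(\xi_k-\sigma)(\xi_{k+j}-\sigma)$ has coefficient $v^\top w_j/n$ and variance $\sigma^2$.
It is orthogonal to all the other monomials.
Hence
\[
n\Var(v^\top W_n)\ge\sigma^2\sum_{j=1}^{n-1}(1-j/n)(v^\top w_j)^2 .
\]
Let $n\to\infty$, and note that $\sigma\ge1$ for large $\Delta$.
\end{proof}

\begin{thebibliography}{99}
\bibitem[Barbour(1987)]{Barbour1987} A.~D. Barbour. Asymptotic expansions in the Poisson limit theorem. \emph{Ann. Probab.}, 15:748--766, 1987.
\bibitem[Bickel et~al.(1998)]{Bickel1998} P.~J. Bickel, Y. Ritov and T. Ryd\'en. Asymptotic normality of the maximum-likelihood estimator for general hidden Markov models. \emph{Ann. Statist.}, 26:1614--1635, 1998.
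\bibitem[Bobkov et~al.(2014)]{Bobkov2014} S.~G. Bobkov, G.~P. Chistyakov and F. G\"otze. Fisher information and the central limit theorem. \emph{Probab. Theory Related Fields}, 159:1--59, 2014.
\bibitem[Chen et~al.(2024)]{Chen2024} F. Chen, J. Kwan and T. Stindl. Estimating the Hawkes process from a discretely observed sample path. arXiv:2401.11075, 2024.
\bibitem[Cheysson and Lang(2022)]{Cheysson2022} F. Cheysson and G. Lang. Spectral estimation of Hawkes processes from count data. \emph{Ann. Statist.}, 50:1722--1746, 2022.
\bibitem[Duverger and Rousseau(2026)]{Duverger2026} M. Duverger and J. Rousseau. The Bernstein--von Mises theorem and efficiency for semiparametric inference in multivariate Hawkes processes. arXiv:2603.23655, 2026.
\bibitem[Hawkes(1971)]{Hawkes1971} A.~G. Hawkes. Spectra of some self-exciting and mutually exciting point processes. \emph{Biometrika}, 58:83--90, 1971.
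\bibitem[Hawkes and Oakes(1974)]{Hawkes1974} A.~G. Hawkes and D. Oakes. A cluster process representation of a self-exciting process. \emph{J. Appl. Probab.}, 11:493--503, 1974.
\bibitem[Ibragimov and Has'minskii(1981)]{Ibragimov1981} I.~A. Ibragimov and R.~Z. Has'minskii. \emph{Statistical Estimation: Asymptotic Theory}. Springer, 1981.
\bibitem[Kirchner(2017)]{Kirchner2017} M. Kirchner. An estimation procedure for the Hawkes process. \emph{Quant. Finance}, 17:571--595, 2017.
\bibitem[Last and Penrose(2017)]{Last2017} G. Last and M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
\bibitem[Le~Cam and Yang(1988)]{LeCam1988} L. Le~Cam and G.~L. Yang. On the preservation of local asymptotic normality under information loss. \emph{Ann. Statist.}, 16:483--520, 1988.
\bibitem[Ogata(1978)]{Ogata1978} Y. Ogata. The asymptotic behaviour of maximum likelihood estimators for stationary point processes. \emph{Ann. Inst. Statist. Math.}, 30:243--261, 1978.
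\bibitem[Ruelle(1968)]{Ruelle1968} D. Ruelle. Statistical mechanics of a one-dimensional lattice gas. \emph{Comm. Math. Phys.}, 9:267--278, 1968.
\bibitem[Shlomovich et~al.(2022)]{Shlomovich2022} L. Shlomovich, E.~A.~K. Cohen and N. Adams. A parameter estimation method for multivariate binned Hawkes processes. \emph{Stat. Comput.}, 32:98, 2022.
\bibitem[Tang et~al.(2026)]{Tang2026} Y. Tang, C. Kresin, B. Baeumer and T. Wang. Spectral analysis of multivariate stationary Hawkes processes. arXiv:2604.10376, 2026.
\bibitem[Uda and Koyama(2026)]{Uda2026} T. Uda and S. Koyama. Spatio-temporal coarse-grained Hawkes processes. arXiv:2610.01151, 2026.
\bibitem[van~der Vaart(1998)]{vdV1998} A.~W. van~der Vaart. \emph{Asymptotic Statistics}. Cambridge University Press, 1998.
\bibitem[Zhou and Papadogeorgou(2022)]{Zhou2022} L. Zhou and G. Papadogeorgou. Bayesian inference for aggregated Hawkes processes. arXiv:2211.16552, 2022.
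\end{thebibliography}

\end{document}
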